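\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rectification threshold in small asymmetric tunnel junctions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When shake-up gives the two directions of tunneling in a small junction opposite anomalous exponents $\pm g$, the effective action is complex. We study this action without expanding in the conductance $\alpha$, at any offset charge, and prove that:
(i) at large $\alpha$ the zero-voltage conductance diverges for one polarity and vanishes for the other;
(ii) for small $g$ the whole current-voltage characteristic has a closed form, with threshold $\alpha_c=1/(4\pi g)$. This corrects the value obtained by scaling the two directions separately.
For a pure power-law density of states the closed form is proved as a lower bound. It is asymptotically exact for all but a vanishing fraction of the densities of states in a neighborhood thinner than any power of $g$.
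\end{abstract}

\maketitle

The Coulomb blockade of a small tunnel junction competes with the response of the electrodes to each charge transfer. Guinea and Ueda \cite{GU} proposed that this shake-up can turn a junction with dissimilar electrodes into a rectifier. In their effective action the two directions of tunneling carry anomalous exponents $+g$ and $-g$. By scaling each direction separately, they predicted a critical conductance above which the zero-voltage conductance is infinite for one polarity and zero for the other.

In this Letter we analyze that action at zero temperature, to all orders in the conductance $\alpha$ and at any offset charge. We prove three results:

i) The rectifying phase exists for every $0<g<1$, under an explicit condition on $\alpha$.

ii) For small $g$, the current-voltage (I-V) characteristic is bounded below by an explicit curve. The junction rectifies as soon as $\alpha g$ exceeds $1/4\pi$.

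iii) This curve is the true limiting characteristic, with probability tending to one, once an extremely weak random ripple is added to the density of states and the offset charge. The constant $1/4\pi$ is then sharp.

Later studies have dealt with the case where both directions have the same exponent $\epsilon$. The tunneling action is then real and describes an XY chain with long-range forces, for which the renormalization group gives $\alpha_c=1/(2\pi^2\epsilon)$ \cite{Kost}. That transition has been examined by large-$N$, variational and Monte Carlo methods \cite{DRG,Basc,DAR}. The rigorous results on ordering \cite{FILS} and on the decay of correlations \cite{SZ} in such chains assume a positive Boltzmann weight. We know of no controlled treatment of the asymmetric action, whose weight is complex even at zero offset charge.

Our analysis uses the underlying Hamiltonian in place of a positive weight. It borrows four ideas: Gaussian domination \cite{FSS}, Ward identities combined with infrared bounds \cite{BFLLS}, self-averaging by convexity \cite{AW}, and the link between martingales and curvature flow \cite{ST}. The picture behind it is simple. When $e^{i\phi}$ is averaged over longer and longer times, transverse fluctuations pull the average inward from the unit circle. Both directions of tunneling stiffen the same phase, so the speed of this motion is set by the {\it sum} of the two conductances.

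We take $\hbar=1$ and measure energies in units of $E_C=e^2/2C$ and voltages in units of $E_C/e$. With electron-hole pairs represented by oscillators, the Hamiltonian is
\begin{equation}
H=(n-n_x)^2+\sum_k E_k\,(a_k-c_ks_k)^\dagger(a_k-c_ks_k),\qquad s_k=e^{i\sigma_k\phi}. \tag{1}
\end{equation}
Here $[\phi,n]=i$, $n_x$ is the offset charge, $c_k$ is real, and $\sigma_k=\pm$ is the direction of tunneling. In the continuum limit,
\begin{equation}
\rho_\pm(E)=\sum_{\sigma_k=\pm}E_k^2c_k^2\,\delta(E-E_k)=\alpha E^{1\mp g},\qquad 0<E<1. \tag{2}
\end{equation}
Integrating out the oscillators gives, with $s=e^{i\phi}$,
\begin{equation}
S=\int\! d\tau\Big(\frac{\dot\phi^2}{4}-in_x\dot\phi\Big)+\iint\! d\tau\, d\tau'\,K(\tau-\tau')\,[1-\bar s(\tau)s(\tau')], \tag{3}
\end{equation}
where $K(\pm\tau)=\int\rho_\pm(E)e^{-E\tau}dE$ for $\tau>0$. This kernel decays as $\alpha\tau^{-2\pm g}$. Equation (3) is the asymmetric action of Ref.~\cite{GU}, with a smooth short-time cutoff and the usual normalization $\alpha=h/(4\pi^2e^2R_T)$ \cite{DAR}. We take it as the definition of the model.

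Brackets denote time-ordered averages. They are computed with a finite grid of oscillators. We let the inverse temperature $\beta\to\infty$ and then refine the grid, along any subsequence for which the limits exist. Operator arguments below are applied on a finite grid, and the resulting inequalities pass to the limit.

For $\tau>0$, the phase correlations define two probability measures,
\[
C_\pm(\tau)=\langle e^{\mp i\phi(\tau)}e^{\pm i\phi(0)}\rangle=\int e^{-E\tau}dP_\pm(E).
\]
A second, weak contact with the same exponents carries a current proportional to $\int\rho_\pm(V-E)\,dP_\pm(E)$ \cite{Dev}. This expression is of lowest order in that contact and exact in $\alpha$. It defines the renormalized conductances for the two polarities,
\begin{equation}
\alpha_\pm(V)=\alpha V^{\mp g}Z_\pm(V),\qquad Z_\pm(V)=\int\Big(1-\frac EV\Big)_+^{1\mp g}dP_\pm(E), \tag{4}
\end{equation}
where $y_+=\max(y,0)$.

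To define the ripple, let $N_{j\sigma}$ be the sum of $N_k=a_k^\dagger a_k$ over the shell $e^{-j-1}<E_k\le e^{-j}$, $\sigma_k=\sigma$, for $j=0,1,\dots$. Put
\begin{equation}
H(\mu)=H+\mu_0n+\sum_{j,\sigma}\mu_{j\sigma}N_{j\sigma},\qquad |\mu_0|\le\eta,\quad|\mu_{j\sigma}|\le\eta e^{-j}. \tag{5}
\end{equation}
Up to a constant, this is again of the form (1), with the offset and the energies slightly displaced. We write $W=\lceil g^{-1/6}\rceil$ and allow any amplitude $e^{-W/4}\le\eta\le g$.

We can now state the results precisely.

i) For $0<g<1$, $\mu=0$ and any $n_x$, the functions $Z_\pm(V)$ have a common limit $m^2$ as $V\to0$, and
\begin{equation}
m^2\ge1-\frac{2}{\pi\alpha g}-\frac{4}{\pi\sqrt\alpha}. \tag{6}
\end{equation}
Whenever $m>0$, we have $\alpha_\pm(V)\simeq m^2\alpha V^{\mp g}$.

ii) Let $g\to0$ at fixed $\alpha g$, put $x=g\ln(1/V)$, and define
\begin{equation}
\zeta(x)=\Big(1-\frac{\arctan\sinh x}{2\pi^2\alpha g}\Big)_+ . \tag{7}
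\end{equation}
Then $Z_\pm(V)\ge\zeta(x)-o(1)$, uniformly in $0<V\le1$, in $n_x$, and in all $\mu$ allowed by (5), including $\mu=0$.

iii) Let the $\mu$'s be independent and uniform in the intervals (5). For each $n_x$, outside a set of probability $e^{-W/5}$, we have $Z_\pm(V)=\zeta(x)+o(1)$ uniformly in $V$. In particular,
\[
m^2=\Big(1-\frac{\alpha_c}{\alpha}\Big)_++o(1),\qquad \alpha_c=\frac1{4\pi g}.
\]

\vskip 0.5cm
We first derive the basic estimate and result i). The last term of (3) equals $\int\bar s\,\Gamma s$, where
\[
(\Gamma f)(\tau)=\int K(\tau-\tau')\,[f(\tau)-f(\tau')]\,d\tau' .
\]
The real operator $\Gamma$ has an antisymmetric part $\Gamma_o$ and a symmetric part
\begin{equation}
\Gamma_e(\omega)=\sum_k\frac{E_kc_k^2\,\omega^2}{E_k^2+\omega^2}\ \ge\ \frac\alpha2\min(|\omega|,1)^{1-g}. \tag{8}
\end{equation}
The inequality is for $\mu=0$. The ripple changes $\Gamma_e$ by a factor $1+O(\eta)$.

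We identify complex numbers with plane vectors, so that $r\cdot r'={\rm Re}\,\bar rr'$ and $r\wedge r'={\rm Im}\,\bar rr'$. We also write
\[
s[f]=\int f(\tau)s(\tau)\,d\tau,\qquad \|f\|^2=\int\frac{d\omega}{2\pi}\,\frac{|\hat f(\omega)|^2}{2\Gamma_e(\omega)} .
\]
Let $B$ be any product of factors $s(\tau_i)$ and $\bar s(\tau_i)$, or a superposition of such products with total weight at most one. For integrable plane-vector functions $f$ and $\tilde f$ with $\int f=0$, we claim that
\begin{equation}
\Big|\Big\langle B\,\exp\Big(\int f\cdot s+i\int\tilde f\cdot s\Big)\Big\rangle\Big|\le e^{\|f\|^2/2}. \tag{9}
\end{equation}

To prove this, work at finite $\beta$, where $\|f\|^2$ is a Matsubara sum. Replace $s$ by $s-z(\tau)$, and $\bar s$ by $\bar s-\bar z(\tau)$, in the oscillator terms of (1). At each time the new Hamiltonian is unitarily equivalent to $H$, through a displacement of the $a_k$. The factors of $B$ are unitary, and so are the factors produced by any imaginary potential for $\phi$. H\"older's inequality for traces therefore bounds the modulus of the modified partition function by ${\rm Tr}\,e^{-\beta H}$.

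In the path integral, the replacement multiplies the weight by
\[
\exp\int\big[\,2s\cdot\Gamma_ez+2i\,s\wedge\Gamma_oz-\bar z\,\Gamma z\,\big].
\]
The middle term is an imaginary potential, so we may cancel it and put $i\tilde f\cdot s$ in its place. This step removes the asymmetry from the estimate. Choosing $2\Gamma_ez=f$ gives ${\rm Re}\int\bar z\,\Gamma z=\|f\|^2/2$, and (9) follows. The limits can be taken directly when $f$ is smooth and $\hat f$ vanishes near $\omega=0$. Approximation in both $L^1$ and $\|\cdot\|$ gives the general case.

Cauchy's estimate applied to (9) yields, for unit vectors $u_i$ and real $f_i$ of zero mean,
\begin{equation}
\Big|\Big\langle B\prod_{i=1}^Ju_i\cdot s[f_i]\Big\rangle\Big|\le e^{J^2/2}\prod_{i=1}^J\|f_i\| . \tag{10}
\end{equation}
We call such an $s[f]$ a fluctuation of size $\|f\|$. Equation (10) allows products of fluctuations to be estimated as if the weight were positive.

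The Fourier transform of $\langle s(\tau)\cdot s(0)\rangle$ obeys, for $\omega\ne0$,
\begin{equation}
\hat C(\omega)=\int\frac{E\,d(P_++P_-)}{E^2+\omega^2}\le\min\Big(\frac1{\Gamma_e(\omega)},\frac2{\omega^2}\Big). \tag{11}
\end{equation}
The first bound is the second order of (9) with $B=1$. The second holds because the first moments of $P_\pm$ on a finite grid are $1\pm2\langle n-n_x\rangle$. Put $m^2=\frac12(P_++P_-)(\{0\})$. Then $1=m^2+\int\hat C\,d\omega/2\pi$, and (8) and (11) give (6).

It remains to identify $m^2$ with $Z_\pm(0)=P_\pm(\{0\})$. Fix a smooth, even probability density $p$ on $[-1,1]$, and define
\[
p_l(\tau)=e^{-l}p(e^{-l}\tau),\qquad M_l=s[p_l],\qquad l\ge0 .
\]
Translate the two factors of $\bar M_lM_l$ by $2e^l$ in opposite directions. The expectation becomes an average of $C_+$, or of $C_-$, over $[2e^l,6e^l]$. By (8), each translation adds a fluctuation of size $\theta=O(\alpha^{-1/2}e^{-gl/2})$. Hence (10) gives
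\begin{equation}
C_\pm(6e^l)-O(\theta)\le\langle|M_l|^2\rangle\le C_\pm(2e^l)+O(\theta). \tag{12}
\end{equation}
Letting $l\to\infty$ shows that $P_+(\{0\})=P_-(\{0\})$, which completes i).

\vskip 0.5cm
We next prove ii). Fix $X>0$ and consider $0\le l\le X/g$. Constants may depend on $\alpha g$, on $X$ and on the polynomials that appear, but not on $g$, $l$, $n_x$ or $\mu$. For $|\omega|\le1$, the integral in (8) gives
\[
\Gamma_e(\omega)=\pi\alpha|\omega|\cosh(g\ln|\omega|)\,[1+O(g)+O(\omega)] .
\]
We move through the scales in windows, from $l$ to $L=l+W$. In each window we put $f=p_l-p_L$, $M=M_L$ and $\Delta=s[f]=M_l-M$. Then
\begin{equation}
\|f\|^2=Wb\,[1+o(1)],\qquad b=\frac1{2\pi^2\alpha\cosh gl}, \tag{13}
\end{equation}
and $b$ is of order $g$.

A cruder form of this estimate will also be needed. Take two averaging weights, each a translate of some $p_l$ or a one-sided exponential. Suppose their widths are at least $t_1\ge\frac12$, and their widths and separation are at most $t_2$. By (8), their difference has squared norm $O(g)\ln(2t_2/t_1)$. When $\ln(t_2/t_1)=O(W)$, the two averages of $s$ thus differ by a fluctuation of size $O(\sqrt{gW})$.

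For any real polynomial $F$ on the plane,
\begin{equation}
\langle F(M_L)\rangle-\langle F(M_l)\rangle=-\tfrac12\langle\Delta\cdot\nabla^2F(M)\,\Delta\rangle+o(gW). \tag{14}
\end{equation}
Indeed, by (10), the terms of order three or more in $\Delta$ are $O((gW)^{3/2})$. For the linear term, write $f=\dot q$ with $q$ odd and of compact support. For any polynomial $G$, time translation invariance gives
\[
\langle G(M)\,s[\dot q]\rangle=-\langle(\nabla G(M)\cdot s[\dot p_L])\,s[q]\rangle .
\]
The two fluctuations on the right have sizes $O(\sqrt g\,e^{-L})$ and $O(\sqrt g\,e^{L})$. The linear term is therefore $O(g)$, which proves (14).

The quadratic term is controlled by the following bound, valid for any real polynomial $G$ and unit vector $u$:
\begin{equation}
-o(gW)\le{\rm Re}\,\langle G(M)^2(u\cdot\Delta)^2\rangle\le Wb\,{\rm Re}\,\langle G(M)^2\rangle+o(gW). \tag{15}
\end{equation}
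To derive it, let $M^\pm$ be the translates of $M_{L+W}$ by $\pm2e^{L+W}$, and let $G^\pm=G(M^\pm)$. By (10), we may replace $G(M)^2$ by $G^+G^-$ within the stated errors.

Let $E_0$ be the ground state energy. If the ground state is degenerate, the following argument applies to each member. The insertion $G^-$ creates a vector, which then evolves as
\[
\psi_\tau=e^{-(\tau+e^{L+W})(H-E_0)}\psi',\qquad \|\psi'\|=O(1).
\]
The insertion $G^+$ creates its adjoint, so $\langle G^+G^-\rangle=\|\psi_0\|^2$. The spectral theorem gives $\|\psi_\tau-\psi_0\|=O(e^{-W})$ for $|\tau|\le e^L$. Therefore
\[
\langle G^+G^-(u\cdot\Delta)^2\rangle=\iint f(\tau)f(\tau')\,\langle\psi_0|(u\cdot s)\,e^{-|\tau-\tau'|(H-E_0)}(u\cdot s)|\psi_0\rangle+O(e^{-W}).
\]
Since $e^{-E|\tau-\tau'|}$ is a positive definite kernel, this proves the left inequality in (15).

For the right inequality, put $t=2e^L$. Let $U_\lambda$ be the imaginary-time propagator of $H-E_0-\lambda f(\tau)\,u\cdot s$ over $[-t/2,t/2]$, with $\lambda$ real. It is Hermitian, because $f$ is even. Apply (9) at $\beta=2Jt$, with the source repeated periodically:
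\[
{\rm Tr}\,U_\lambda^{2J}\le e^{J\lambda^2\kappa}\,{\rm Tr}\,e^{-2Jt(H-E_0)},\qquad
\kappa=\frac1t\sum_{0\ne\omega\in2\pi\mathbb Z/t}\frac{|\hat f(\omega)|^2}{2\Gamma_e(\omega)} .
\]
As in (13), $\kappa=Wb[1+o(1)]$. Letting $J\to\infty$ gives $\|U_\lambda\|\le e^{\lambda^2\kappa/2}$, and so
\[
{\rm Re}\,\langle G^+G^-\cosh(\lambda\,u\cdot\Delta)\rangle\le e^{\lambda^2\kappa/2}\big[\langle G^+G^-\rangle+O(e^{-W})\big].
\]
Take $\lambda^2=1/(W\kappa)$ and expand both sides to second order in $\lambda$. By (9) and Cauchy's estimate, the remainder is $O(W^{-2})$. The terms of order $1/W$ give the right inequality in (15).

A positive measure now emerges in the limit. We use the theorem of Berg and Maserick \cite{BM} in the following form. If a linear functional on polynomials in $r,\bar r$ is nonnegative on all $|G|^2$ and uniformly bounded on the monomials $r^j\bar r^k$, then it is integration against a positive measure on the closed unit disk.

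Take any sequence of windows with $g\to0$. Along a subsequence, both
\[
{\rm Re}\,\langle G(M)\rangle\qquad\hbox{and}\qquad {\rm Re}\,\langle G(M)(u\cdot\Delta)^2\rangle/(Wb)
\]
converge for all real polynomials $G$ and all $u$. By (10) and (15), the theorem applies to both limits and to their difference. The first limit is thus a probability measure $\nu$ on the disk. The second is $(u\cdot Au)\,\nu$, where $A(r)$ is a symmetric matrix with $0\le A\le1$. Equation (14) becomes
\begin{equation}
{\rm Re}\,\frac{\langle F(M_L)\rangle-\langle F(M_l)\rangle}{Wb}\ \longrightarrow\ -\frac12\int{\rm tr}(A\nabla^2F)\,d\nu . \tag{16}
\end{equation}

By (10) and (14), $\langle F(M_l)\rangle$ changes by $O(gW)$ across a window, and by $O(\sqrt{gW})$ inside it. Along a subsequence, its real part therefore converges as $gl\to x$ to a Lipschitz function $\int F\,d\nu_x$. Equation (11) gives $\langle|M_0|^2\rangle=1-O(\alpha^{-1/2})$, so $\nu_0$ is supported on the unit circle.

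Let $\Lambda_F(r)$ be the sum of the absolute values of the negative eigenvalues of $\frac12\nabla^2F(r)$. The right side of (16) is at most $\int\Lambda_F\,d\nu$. This holds along every sequence of windows, so the bound is uniform and can be summed over windows:
\begin{equation}
\int F\,d(\nu_{x'}-\nu_x)\le\int_x^{x'}\!dy\,D(y)\int\Lambda_F\,d\nu_y,\qquad D(y)=\frac1{2\pi^2\alpha g\cosh y}, \tag{17}
\end{equation}
for $x<x'$. By polynomial approximation, (17) holds for every $F$ of class $C^2$.

We compare $\nu_x$ with a circle of squared radius $\zeta(x)$. Note that $\zeta'=-D$ as long as $\zeta>0$. Take $F=\xi^3$ with $\xi=(\zeta(x)-|r|^2)_+$. The eigenvalues of $\frac12\nabla^2F$ are $-3\xi^2$ and $-3\xi^2+12|r|^2\xi$, while $\partial_xF=-3D\xi^2$. Hence
\[
\frac d{dx}\int\xi^3d\nu_x\le D\int3\xi\,(\xi-4|r|^2)_+\,d\nu_x\le\frac{15D}{4\zeta}\int\xi^3d\nu_x .
\]
In the last step we used that the integrand vanishes unless $\xi>4\zeta/5$. The integral of $\xi^3$ is zero at $x=0$, so by Gronwall's inequality it stays zero. Thus
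\begin{equation}
|r|^2\ge\zeta(x)\quad\hbox{for $\nu_x$-almost every $r$.} \tag{18}
\end{equation}

Finally we return to the current. Put $R(x)=\int|r|^2d\nu_x$. By (12), $C_\pm(e^{x/g})\to R(x)$ for $0<x<X$. Comparing integrands in (4) gives
\[
C_\pm(g^{-2}/V)-2g\le Z_\pm(V)\le C_\pm(g/V)+g ,
\]
so $Z_\pm\to R(x)$ as well. The convergence is uniform on $[0,X)$, because $Z_\pm\le1$ is monotone in $V$, $R$ is continuous and $R(0)=1$.

Lower voltages are covered by monotonicity and by (11). At $l=X/g$, the latter gives
\[
m^2\ge\langle|M_l|^2\rangle-O(e^{-X})-o(1),
\]
with a constant in $O(e^{-X})$ that is independent of $X$. Since $X$ is arbitrary and $R\ge\zeta$, result ii) follows. The same argument will give iii) once we show that $R\le\zeta$.

\vskip 0.5cm
We now prove iii), by showing that the transverse fluctuation saturates (15). The obstacle is that $\Gamma_o$ couples the phase to the charge stored in high-energy pairs. Slow fluctuations of this charge could suppress those of the phase. The ripple is used only to exclude them.

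Varying $E_k$ at fixed $E_kc_k$ shows that an insertion of $N_k$ is equivalent to the product of a future and a past average,
\begin{equation}
N_k(\tau)=c_k^2\int_0^\infty\!\!dt\,e_k(t)\,\bar s_k(\tau+t)\int_0^\infty\!\!dt'\,e_k(t')\,s_k(\tau-t'), \tag{19}
\end{equation}
where $e_k(t)=E_ke^{-E_kt}$ for $t>0$ and $e_k(t)=0$ for $t<0$. It follows that $\langle N_{j\sigma}\rangle=O(\alpha e^{gj})$. We also have $|\langle n\rangle-n_x|\le1$, because the first moments of $P_\pm$ are nonnegative.

Let $N$ be one of the $N_{j\sigma}$, or the charge $n$, which we count as $j=0$. The ground state energy is a concave function of the coefficient $\mu$ of $N$ in (5), with slope $\langle N\rangle$. Its second difference
\[
d=2E_0(\mu)-E_0(\mu+\lambda)-E_0(\mu-\lambda)\ge0
\]
has a mean over $\mu$ of at most $\lambda^2e^j/2\eta$ times the total variation of that slope. Choose $\lambda=e^{W/4-l}$ and $j<l-W$. The mean of $e^ld$ is then $O(\alpha e^{gj}e^{-W/4})$.

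By Markov's inequality and a union bound, outside a set of probability $e^{-W/5}$ we have $d<e^{-l}$ for all integers $l\le g^{-1}\ln(1/g)$ and all such $N$. To make this condition independent of the grid, we fix in iii) a sequence of grids along which the equicontinuous functions $E_0(\mu)-E_0(0)$ converge. We assume the condition from now on.

Let $\bar N$ be a slope of $E_0$ at $\mu$. Concavity gives the operator inequality
\[
H(\mu)-E_0(\mu)+\lambda'(N-\bar N)\ge-e^{-l}\qquad\hbox{for }|\lambda'|\le\lambda .
\]
A complex source for $N-\bar N$, of modulus at most $\lambda$ and lasting a time $e^l$, therefore leaves the propagator bounded by $\exp(1)$. Cauchy's estimate then gives $|\langle B\int w\,(N-\bar N)\rangle|\le3\sup|w|/\lambda$ for any $w$ supported in an interval of length $e^l$. Splitting a general $w$ of zero mean into such intervals, we obtain
\begin{equation}
\Big|\Big\langle B\int wN\Big\rangle\Big|\le3e^{-W/4}\big(\|w\|_1+e^l\|\dot w\|_1\big),\qquad j<l-W . \tag{20}
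\end{equation}

We use this in the Ward identity for the change of variables $\delta s=iv(\tau)s$. For a polynomial $Y$ in averages of $s$, the identity expresses the conservation of total charge:
\begin{equation}
\langle\delta Y\rangle=-i\Big\langle Y\int\dot v\,\Big(n-\sum_k\sigma_kN_k\Big)\Big\rangle . \tag{21}
\end{equation}
By (19), any set of oscillators contributes to the right side through the factor
\begin{equation}
i\sum_k\sigma_k\int\dot vN_k=i\iint K(\tau-\tau')\,[v(\tau)-v(\tau')]\,\bar s(\tau)s(\tau'), \tag{22}
\end{equation}
with $K$ restricted to that set.

Consider a window with integer $l>W$. The windows omitted by this condition change $\langle|M_l|^2\rangle$ by only $O(gW)$. We choose
\[
Y=M\wedge\Delta,\qquad v(\tau)=b\int_l^Lv_0(e^{-y}\tau)\,dy,\qquad v_0=p/p(0),
\]
taking $p(0)>0$. This test function satisfies
\[
\|v\|_1=O(ge^L),\quad\|\dot v\|_1=O(gW),\quad\|\ddot v\|_1=O(ge^{-l}),
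\]
\[
\|v\|_2^2=O(g^2e^L),\quad\|\dot v\|_2^2=O(g^2e^{-l}).
\]
Its Fourier transform obeys $|\omega|\hat v=b\int_{e^l|\omega|}^{e^L|\omega|}\hat v_0$, and $\int_0^\infty\hat v_0=\pi$. Thus $2\Gamma_e\hat v$ and $\hat f$ both tend to one inside the window, and both decay outside it. Each edge contributes $O(g)$ to the squared norm, so
\begin{equation}
\|2\Gamma_ev-f\|^2=o(gW). \tag{23}
\end{equation}

On the left of (21) we have $\delta Y=M\cdot s[fv]-s[p_Lv]\cdot\Delta$. Now $\|p_Lv\|_1=O(g)$, and $v=Wb+O(g)$ on the support of $p_l$. Hence, by (10),
\begin{equation}
\langle\delta Y\rangle=Wb\,\langle|M|^2\rangle+o(gW). \tag{24}
\end{equation}

On the right of (21) we divide the shells into three groups. The charge $n$ and the fast shells, $j<l-W$, contribute $O(g^{-1}e^{-W/4})$ by (20). The slow shells, $j\ge L+W$, have $\int K=O(\alpha e^{-L-W})$, so by (22) they contribute $O(e^{-W})$. Both amounts are negligible.

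For the middle shells, with kernel $\Gamma'$, we substitute in (22)
\[
\bar s(\tau)s(\tau')=\bar Ms(\tau')+M\bar s(\tau)-|M|^2+[\bar s(\tau)-\bar M][s(\tau')-M].
\]
The term $|M|^2$ integrates to zero. By (19), the last term is a superposition of products of two fluctuations of size $O(\sqrt{gW})$, with total weight $\|\dot v\|_1\sum c_k^2=O(W^2)$. Since $Y$ contains a third such fluctuation, its contribution is
\begin{equation}
O\big(W^2(gW)^{3/2}\big)=O(g^{1/12})\,gW=o(gW). \tag{25}
\end{equation}
The linear terms give
\begin{equation}
2M\wedge s[\Gamma'_ev]+2iM\cdot s[w],\qquad w=\Gamma'_ov . \tag{26}
\end{equation}

In the first term of (26) we may replace $\Gamma'_e$ by $\Gamma_e$. Indeed, (8) gives $0\le\Gamma_e-\Gamma'_e\le O(\alpha)(e^{l-W}\omega^2+e^{-L-W})$, and also $\Gamma_e-\Gamma'_e\le\Gamma_e$. Together these imply $\|(\Gamma_e-\Gamma'_e)v\|^2=O(ge^{-W})$. By (10) and (23), this term contributes $\langle(M\wedge\Delta)^2\rangle+o(gW)$.

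The second term of (26) is the one produced by the asymmetry. Here
\[
w=\tfrac12\sum_k\sigma_kc_k^2\,[e_k(\cdot)+e_k(-\,\cdot)]*\dot v ,
\]
summed over the middle shells. Thus $\int w=0$, $\|w\|_1=O(W^2)$ and $\|\dot w\|_1=O(We^{-l})$. Moreover, $w$ has exponential tails beyond $|\tau|\sim e^{L+W}$.

Take the fast shell $j=l-W-1$, $\sigma=+$, and expand (19) about $M$ as before. In the linear terms, $w$ is convolved with $e_k$ or its reflection. This changes $w$ in $L^1$ by at most $\|\dot w\|_1/E_k=O(We^{-W})$. The quadratic term again has the order (25), since the tails of $w$ control the logarithmic growth of the sizes. Therefore
\[
2\,\langle Y\,M\cdot s[w]\rangle=\frac{\langle Y\int wN_{j+}\rangle}{\sum_{k\in j+}c_k^2}+o(gW).
\]
By (20), the right side is $o(gW)$.

Collecting these estimates in (21), we find
\begin{equation}
\langle(M\wedge\Delta)^2\rangle=Wb\,\langle|M|^2\rangle+o(gW). \tag{27}
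\end{equation}
In the limit this reads $\int r_\perp\cdot Ar_\perp\,d\nu=\int|r|^2d\nu$, where $r_\perp$ is $r$ rotated through a right angle. Since $A\le1$, the transverse component of $A$ equals one for almost every $r\ne0$.

While $\zeta(x)>0$, Eq.~(18) shows that $\nu_x$ has no mass at the origin, so ${\rm tr}A\ge1$. Equation (16) with $F=|r|^2$ then gives $R'\le-D=\zeta'$. Once $\zeta$ has reached zero, (16) and $A\ge0$ show that $R$ cannot increase. Hence $R\le\zeta$ everywhere, which completes the proof of iii).

\vskip 0.5cm
The limiting characteristic can be written as a flow in $l=\ln(1/V)$. As long as $\zeta>0$, the functions $\alpha_\pm=\alpha e^{\pm gl}\zeta(gl)$ satisfy
\begin{equation}
\frac{d\alpha_\pm}{dl}=\pm g\,\alpha_\pm-\frac1{\pi^2}\,\frac{\alpha_\pm}{\alpha_++\alpha_-}. \tag{28}
\end{equation}
For $\alpha_+=\alpha_-$ the last term is the familiar ohmic constant $1/2\pi^2$. Reference \cite{GU} keeps this term constant at all scales and quotes the threshold $2/(\pi^2g)$. In our normalization the same procedure would give $1/(2\pi^2g)$. Equation (28) shows what it misses: as $\alpha_-$ dies out, the loss rate of $\alpha_+$ doubles. The fixed point moves to $\alpha_+=1/(\pi^2g)$, $\alpha_-=0$, and it is reached from the bare value $1/(4\pi g)$.

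Below threshold, both conductances collapse at a voltage given, to logarithmic accuracy, by
\[
V_c=\big[\tan(\pi/4-\pi^2\alpha g)\big]^{1/g}.
\]
For $1/2\pi^2<\alpha g<1/4\pi$, the forward conductance first rises as the voltage is lowered, and only then collapses. An initial rise is therefore not enough to identify the rectifying phase. For small $g$, that phase requires a high-voltage conductance above $(\pi/g)\,e^2/h$, whatever the offset charge.

Two points are left open. First, the upper bound on the current uses the ripple. Its amplitude can be as small as $\exp(-g^{-1/6}/4)$, which is invisible at every order in $g$, but for the pure power law we have proved only i) and ii). Second, below threshold we have shown that $m^2$ tends to zero with $g$. We have not shown that it vanishes exactly at fixed $g$, nor determined the leakage current below $V_c$.

\end{document}
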